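\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\pr}{\par\bigskip}
\newcommand{\cN}{{\cal N}}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{titlepage}
\begin{center}
\vspace*{.6in}
{\large\bf The number of sphaleron instabilities of hairy black holes in Einstein-Yang-Mills-Higgs systems}\\
\vspace{.6in}
{\bf Abstract}
\end{center}
{\small Static black holes with $SU(2)$ gauge field and Higgs doublet hair are known to have a growing mode of odd parity. It is proved that a black hole whose gauge function has $n$ nodes has at least $n$ such modes. This holds for every Higgs self-coupling and vacuum expectation value, provided the horizon radius is at least the Planck length divided by the gauge coupling, in the standard normalisation. The number is exactly $n$ when the gauge and Higgs boson masses are small compared with the inverse size of the hair, with an explicit threshold independent of $n$. The counting problem is reduced to a single Sturm-Liouville equation, whose zeros are located with the help of a bound on the radial pressure. Neither numerical input nor continuation from the Einstein-Yang-Mills limit is needed. The lower bound also holds for non-Abelian Proca black holes of any size.}

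\vspace{1in}
\end{titlepage}

The $SU(2)$ Einstein-Yang-Mills (EYM) equations have static solitons \cite{bartnik} and black holes \cite{bh}, which are labelled by the number $n$ of nodes of the gauge function. They evade the no-hair conjecture, but they are unstable \cite{stab,volkov}. Their radial perturbations split into a gravitational sector, of even parity, and a sphaleron sector, of odd parity.

\pr
Once instability is known, one would like to know in how many directions a solution can decay. For the sphaleron sector of the EYM system the answer is exactly $n$, as was shown by Volkov, Brodbeck, Lavrelashvili and Straumann \cite{count}. Their method has been extended to theories with a dilaton \cite{dilaton}.

\pr
Less is known about the Einstein-Yang-Mills-Higgs (EYMH) system with a Higgs doublet, whose solitons and black holes were found numerically by Greene, Mathur and O'Neill \cite{greene}. One unstable odd-parity mode was exhibited for the solitons by Boschung et al.\ \cite{boschung}, and for the black holes by Winstanley and Mavromatos \cite{wm}, who raised the question of the exact number. In ref.~\cite{mw} the EYM counting was carried over to these black holes, but under assumptions of continuity in the Higgs vacuum expectation value and of analyticity, which were not derived from the field equations. Later work established instability in anti-de Sitter space \cite{ads}, and the modes of one-node black holes with a frozen Higgs field have recently been counted numerically \cite{proca}. To our knowledge, the best bound proved so far for the EYMH black holes is one mode, whatever the value of $n$.

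\pr
The obstacle is the following. The method of ref.~\cite{count} builds, out of a pure gauge mode, a zero-energy solution of a partner Schr\"odinger equation which vanishes precisely at the nodes of the gauge function. The Higgs field brings in a second physical degree of freedom, and the equation which then governs the count has no known explicit solution.

\pr
In this note we show that the zeros of the unknown solution can nevertheless be tied to the nodes. The Einstein equations imply that the gauge field cannot oscillate with an amplitude which is small compared with its local mass term. This is enough to force one growing mode for each node, at arbitrary Higgs mass. A second comparison shows that there are no further modes when the bosons are light.

\pr
The framework is the variational one of refs.~\cite{volkov,boschung,wm}. Perturbations $\Psi(r)e^{i\Omega t}$ obey ${\cal H}\Psi=\Omega^2A\Psi$, where ${\cal H}$ is symmetric and $A$ is positive. In our case the form
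\be
Q[\Psi]=\langle\Psi|{\cal H}|\Psi\rangle
\ee
is bounded below relative to $\langle\Psi|A|\Psi\rangle$, and we use the Friedrichs extension. Let $\cN$ be the largest dimension of a space of smooth perturbations, compactly supported outside the horizon, on which $Q$ is negative definite. By the min-max principle \cite{rs}, if $\cN$ is finite then it is the number of independent normalisable modes with $\Omega^2<0$. Our task is to estimate $\cN$.

\pr
We first collect the equations of the model, in the notation of ref.~\cite{wm}. Newton's constant and the gauge coupling are set to one as in refs.~\cite{greene,mw}. The metric and gauge potential are
\begin{align}
ds^2&=-NS^2dt^2+N^{-1}dr^2+r^2(d\theta^2+\sin^2\theta\,d\varphi^2),\qquad N=1-\frac{2m}{r},\\
{\cal A}&=a_0\tau_rdt+a_1\tau_rdr+(\omega-1)(\tau_\varphi d\theta-\tau_\theta\sin\theta\,d\varphi)
+\tilde\omega(\tau_\theta d\theta+\tau_\varphi\sin\theta\,d\varphi).
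\end{align}
The doublet has an even amplitude $\phi$ and an odd amplitude $\psi$. In equilibrium $a_0=a_1=\tilde\omega=\psi=0$, and the Higgs potential is $V=\frac{\lambda}{4}(\phi^2-v^2)^2$, with $\lambda\ge0$ and $v>0$. With a prime denoting $d/dr$, put
\be
\begin{gathered}
p=NS,\qquad W=\frac{S}{r^2},\qquad b=p\,\omega',\qquad M=\frac{r^2\phi^2}{8},\qquad g=(1-\omega)^2,\\
F=(1-\omega)(\omega+\omega^2+2M),\qquad \Lambda=\lambda r^2(v^2-\phi^2).
\end{gathered}
\ee
The static equations are \cite{greene,mw}
\begin{gather}
b'=-WF,\qquad (pr^2\phi')'=S\phi\left(\tfrac12g-\Lambda\right),\label{matter}\\
m'=K+U,\qquad \frac{S'}{S}=\frac{2K}{rN},\label{einstein}
\end{gather}
where
\be
K=N\omega'^2+\tfrac12r^2N\phi'^2,\qquad
U=\frac{(1-\omega^2)^2}{2r^2}+\tfrac14g\phi^2+r^2V .
\ee
By a {\it hairy black hole} we mean a smooth solution on $[r_h,\infty)$ with the following properties. The horizon is non-degenerate, $N(r_h)=0<N'(r_h)$, and $N>0$ outside it. The functions $S$ and $\phi$ are positive, $m$ is bounded, and $\omega\not\equiv1$. As $r\to\infty$, we have $S\to1$, $\omega\to1$, $\phi\to v$ and $\omega',\phi'\to0$.

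For such a solution
\be
-1<\omega<1,\qquad 0<\phi\le v .
\ee
Indeed, the fluxes $b$ and $pr^2\phi'$ vanish at the horizon and at interior extrema of the respective fields. Eq.~(\ref{matter}) therefore excludes a maximum with $\omega>1$, a minimum with $\omega\le-1$, and a maximum with $\phi>v$. A maximum with $\omega=1$ would give $\omega\equiv1$. The zeros of $\omega$ are isolated, since $b'<0$ at each of them, so the number $n$ of sign changes of $\omega$ is finite. It is at least one, for if $\omega\ge0$ everywhere then $b<0$ outside the horizon and $\omega$ cannot tend to $1$.

\pr
In the gauge $\delta a_0=0$ the odd-parity perturbations are $\Psi=(a,u,\psi)=(\delta a_1,\delta\tilde\omega,\delta\psi)$. The operators of refs.~\cite{boschung,wm} give
\be
\langle\Psi|A|\Psi\rangle=\int\left(Nr^2a^2+2u^2+r^2\psi^2\right)\frac{dr}{p}
\label{norm}
\ee
and
\begin{align}
Q=\int\Big\{&2p\left[(u'-a\omega)^2+2au\omega'\right]+2W(\omega^2-1+2M)u^2-2S\phi u\psi\nonumber\\
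&+pr^2\left[(\psi'-\tfrac12a\phi)^2+a\psi\phi'\right]+S\left[\tfrac12(1+\omega)^2-\Lambda\right]\psi^2\Big\}\,dr .
\label{Q}
\end{align}
Apart from the two squares containing $u'$ and $\psi'$, every term in (\ref{Q}) is bounded by a multiple of the integrand of (\ref{norm}). Thus $Q$ is bounded below, as asserted. We shall prove the following statements.
\begin{itemize}
\item[(I)] For every hairy black hole, $\cN$ is finite and $\cN\ge n/2$.
\item[(II)] If the lapse $\alpha=S\sqrt N$ is non-decreasing, then
\be
\cN\ge n .
\label{main}
\ee
The lapse is automatically non-decreasing if any one of the following holds:
\be
r_h\ge1,\qquad\mbox{or}\qquad r_h^2\ge v^2\left(1+\sqrt{1+\lambda}\right),\qquad\mbox{or}\qquad\lambda=0 .
\label{cond}
\ee
\item[(III)] Let $r_*$ be the largest radius at which $\omega=\frac12$. If $r_h\ge1$ and
\be
(1+\lambda)\,v^2r_*^2\le\tfrac1{100},
\label{light}
\ee
then $\cN=n$.
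\end{itemize}

\pr
The first step is to remove the gauge freedom, as is customary for the flat-space sphaleron \cite{aky}. By (\ref{matter}), the pure gauge perturbations $(\beta',\omega\beta,\frac12\phi\beta)$ are annihilated by ${\cal H}$ for every function $\beta(r)$. Modes with $\Omega\ne0$ are orthogonal to them, which is the Gauss constraint. Since $\phi>0$, we may set $\psi=0$ without changing $Q$. The variable $a$ then appears algebraically, and $a^2$ has the positive coefficient $2p(\omega^2+M)$. Minimising over $a$ shows that $\cN$ is also the number of negative directions of
\be
Q_0[u]=2\int\left\{p\left[u'^2-\frac{(\omega u'-\omega'u)^2}{\omega^2+M}\right]+W(\omega^2-1+2M)u^2\right\}dr .
\ee
This is a Sturm-Liouville form with leading coefficient $2\hat p$, where $\hat p=pM/(\omega^2+M)$. It is regular at the nodes of $\omega$. In terms of $z=p(u'-a\omega)$ and $y=\omega z-bu$, the minimising $a$ is $y/(pM)$, and the Euler-Lagrange equation reads
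\be
u'=\frac zp+\frac{\omega y}{pM},\qquad z'=\frac{by}{pM}+W(\omega^2-1+2M)u .
\label{system}
\ee
Together with (\ref{matter}) this implies
\be
y'=2WMu .
\label{yeq}
\ee
The horizon is a regular singular point of (\ref{system}). There is a solution, unique up to scale, with $u(r_h)\ne0$ and $z=O(r-r_h)$. From now on $(u,z)$ denotes this solution, and $k$ the number of zeros of $u$. This number is finite, because beyond the last zero of $\omega$
\be
\left(\frac{yu}{\omega}\right)'=\frac{2WMu^2}{\omega}+\frac{y^2}{\hat p\,\omega^2}>0,
\ee
so that $u$ vanishes at most once there.

We claim that
\be
\cN=k .
\label{zeros}
\ee
If a test function $f$ vanishes at the $k$ zeros of $u$, Jacobi's identity gives $Q_0[f]=2\int\hat p\,u^2[(f/u)']^2dr\ge0$. Hence $\cN\le k$. Conversely, the solution vanishing at $r_h+\epsilon$ is given near the horizon by $u\int_{r_h+\epsilon}^rdr/(\hat pu^2)$. The integral diverges as $\epsilon\to0$, so this solution converges after normalisation to $u$, in $C^1$ on compact subsets of $(r_h,\infty)$. For $R$ large and $\epsilon$ small it therefore has at least $k$ zeros in $(r_h+\epsilon,R)$. By Sturm's oscillation theorem \cite{hartman}, the Dirichlet problem on this interval has at least $k$ negative eigenvalues, and (\ref{zeros}) follows.

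Statement (I) is now immediate. Let $(r_1,r_2)$ be a maximal interval on which $\omega<0$, and suppose that $u>0$ on its closure. Then $y=-bu\ge0$ at $r_1$, or $y=0$ if $r_1=r_h$, while $y=-bu\le0$ at $r_2$. This contradicts (\ref{yeq}), so $u$ has a zero in $[r_1,r_2]$. At least $n/2$ of these intervals end in a change of sign of $\omega$, and the closures of those intervals are disjoint.

\pr
To do better we need information about the equilibrium solution. As in no-hair arguments \cite{bekenstein,mw}, it comes from the radial pressure, which is proportional to $(K-U)/r^2$. Define
\be
\begin{gathered}
P(\omega)=\omega^2-\tfrac12\omega^4,\qquad
G=N\omega'^2+\frac{P}{r^2}-\tfrac14g\phi^2,\qquad
E=r^2\left(V-\tfrac12N\phi'^2\right),\\
Y=G-E=K-U+\frac1{2r^2},\qquad
Z=rN\frac{\alpha'}{\alpha}=\frac mr+K-U .
\end{gathered}
\ee
The last equality follows from (\ref{einstein}). Differentiating and using (\ref{matter}) and (\ref{einstein}), one finds
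\begin{align}
G'&=-2\frac{\alpha'}{\alpha}N\omega'^2-\frac{2P}{r^3}-\tfrac12g\phi\phi',\label{Gp}\\
E'&=2rV+\left(r+r^2\frac{\alpha'}{\alpha}\right)N\phi'^2-\tfrac12g\phi\phi',\label{Ep}\\
Y'&=-2\frac{\alpha'}{\alpha}K-\frac{2P}{r^3}-2rV-rN\phi'^2,\label{Yp}\\
(rSZ)'&=S\left[2N\omega'^2+\frac{(1-\omega^2)^2}{r^2}-2r^2V\right].\label{komar}
\end{align}
Since $m$ is bounded, $K+U$ is integrable. Hence $G$ and $Y$ tend to zero along some sequence $r\to\infty$. Note also that $P\ge0$, with $P>0$ at large $r$.

Let us check that each condition in (\ref{cond}) gives $Z>0$. We have $Z=Y+(2mr-1)/(2r^2)$. On the half-line where $2mr\ge1$, therefore, $Z\ge Y$, and (\ref{Yp}) gives
\be
(SY)'\le S\left[\frac{2K}{rN}(Y-Z)-\frac{2P}{r^3}\right]\le-\frac{2SP}{r^3}.
\ee
Integrating in from infinity, we obtain $Z\ge Y>0$ on this half-line. If $r_h\ge1$ it is the whole exterior, since $2m\ge r_h$.

In general $Z(r_h)=\frac12r_hN'(r_h)>0$. Suppose that $Z$ has a first zero $r_0$. Then $2mr_0<1$, so $r_0<1/r_h$. Also the bracket in (\ref{komar}) is non-positive at $r_0$. This is impossible if $\lambda=0$. Otherwise it gives $U\le2r_0^2V+\frac14g\phi^2$, whence
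\be
0=Z(r_0)\ge\frac{m}{r_0}-U>\frac{r_h^2}{2}-\frac{\lambda v^4}{2r_h^2}-v^2 .
\ee
This contradicts the second condition in (\ref{cond}).

\pr
Assume henceforth that $\alpha'\ge0$. Then (\ref{Yp}) shows that $Y$ is non-increasing and positive. Next, $E\ge0$ wherever $\phi'\le0$; this is a radial form of Modica's gradient bound \cite{modica}. Indeed, a maximal interval with $\phi'\le0$ starts at the horizon or at a zero of $\phi'$. There $E=r^2V\ge0$, and $E'\ge0$ along the interval by (\ref{Ep}). Thus $G=Y+E>0$ wherever $\phi'\le0$. On an interval with $\phi'>0$, eq.~(\ref{Gp}) gives $G'\le-2P/r^3$. Such an interval ends at a zero of $\phi'$ or at infinity, so $G>0$ there too.

It is convenient to use the radial variable $\rho$ of ref.~\cite{bfm}, with $d\rho=dr/(r\sqrt N)$, and to denote $d/d\rho$ by a dot. Put $q=\dot\omega$ and $w=\alpha/r$, so that $b=wq$. The Yang-Mills equation becomes
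\be
\dot q=-\gamma q-F,\qquad \gamma=\frac{\dot w}{w}=\frac{\dot\alpha}{\alpha}-\sqrt N\ge-1,
\label{osc}
\ee
and the inequality $G>0$ reads
\be
2M(1-\omega)^2<q^2+P(\omega)\le q^2+\omega^2 .
\label{point}
\ee
In particular $\omega(r_h)\ne0$, and all zeros of $\omega$ are simple.

We call the maximal open interval $(r_a,r_b)$ around a node on which $\omega'\ne0$ the {\it lap} of that node. Different nodes have disjoint laps. We have $q=0$ at $r_a$, which may be the horizon, and at $r_b$ if it is finite. If $r_b=\infty$, then $\omega$ increases to $1$ on the lap. When $r_b$ is finite, we claim that throughout the lap
\be
2M(r)\min\{g(r),g(r_b)\}<P(\omega(r_b)) .
\label{lap}
\ee
To see this, let $r_0$ maximise $\phi$ on $[r,r_b]$. If $r_0=r_b$, the claim follows from (\ref{point}) at $r_b$. Otherwise $\phi'(r_0)\le0$, so $E(r_0)\ge0$. Using $Y(r_b)>0$, and integrating $E'\ge-\frac14g(\phi^2)'$ by parts, we get
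\be
\frac{4P(\omega(r_b))}{r_b^2}>\left(4E+g\phi^2\right)(r_b)\ge g(r_0)\phi(r_0)^2+\int_{r_0}^{r_b}\phi^2g'\,dr .
\ee
Now $g$ is monotonic on the lap. The right-hand side is at least $g(r)\phi(r_0)^2$ if $g$ increases, and at least $g(r_b)\phi(r_0)^2$ if it decreases. Since $r\le r_b$, this proves (\ref{lap}). No monotonicity of the Higgs field has been assumed.

\pr
We shall count the zeros of $u$ by Pr\"ufer's method \cite{hartman}. Write $(u,z)$ as a positive multiple of $(\sin\vartheta,\cos\vartheta)$. By (\ref{system}), the angle obeys a first-order equation $\vartheta'=\Theta(r,\vartheta)$, which is smooth for $r>r_h$. It passes upwards through a multiple of $\pi$ at each zero of $u$. For any nowhere vanishing trial curve $(\tilde u,\tilde z)=(\tilde u,w\zeta)$, with angle $\tilde\vartheta$, eq.~(\ref{system}) gives
\begin{gather}
\Theta(r,\tilde\vartheta)-\tilde\vartheta'=\frac{W\Delta}{\tilde u^2+\tilde z^2},\nonumber\\
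\Delta=\zeta^2+\frac{(\omega\zeta-q\tilde u)^2}{M}+(1-\omega^2-2M)\tilde u^2
+\tilde u\,(\dot\zeta+\gamma\zeta)-\zeta\,\dot{\tilde u}.
\label{Delta}
\end{gather}
By the comparison theorem for first-order equations, $\Delta\ge0$ preserves the inequality $\vartheta\ge\tilde\vartheta$ as $r$ increases, and $\Delta\le0$ preserves $\vartheta\le\tilde\vartheta$.

\pr
For the lower bound we take the trial curves
\be
(\tilde u,\zeta)=(\omega s-1,\;qs),
\ee
where $s$ is a function to be chosen. The choice $s=1$ corresponds to the trial perturbation of refs.~\cite{boschung,wm}, which, before it is cut off, is gauge equivalent to $(a,u,\psi)=(0,\omega-1,0)$. Using (\ref{osc}), we find that $\gamma$ cancels and
\be
\Delta=\frac{q^2}{M}-q\dot s+(1-\omega s)\left[1-\omega^2+2M(s-1)\right].
\label{Ds}
\ee
Put $\tilde R=\tilde z/\tilde u=bs/(\omega s-1)$. For each lap we shall construct a closed interval $J\subset[r_a,r_b)$, and a continuous, piecewise smooth $s$ on its interior, such that:
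\begin{itemize}
\item $\omega s<1$ and $\Delta\ge0$ in the interior of $J$;
\item $\tilde R\to+\infty$ at the left end or, if this end is the horizon, $\liminf\tilde R>0$;
\item $\tilde R\to-\infty$ at the right end.
\end{itemize}
Such an interval contains a zero of $u$. For otherwise $z/u=\cot\vartheta$ would be bounded on $J$. It vanishes at the horizon, so in either case it starts below $\tilde R$. By comparison it stays below $\tilde R$, which is absurd. We construct $s$ separately on the two sides of the node, with $s=2$ at the node itself.

Consider first the side before the node, where $\omega q<0$. If $\omega(r_a)>\frac12$, we start $J$ at the point where $\omega=\frac12$ and take $s=2$. Then (\ref{Ds}) is manifestly positive, and $\tilde R=2b/(2\omega-1)\to+\infty$ at the left end. If $\omega(r_a)\le\frac12$, we start $J$ at $r_a$ and take
\be
s=\frac{\omega+2q^2}{D},\qquad D=\omega^2+q^2 .
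\ee
Then
\be
1-\omega s=\frac{q^2(1-2\omega)}{D}>0,\qquad
\tilde R=-\frac{S(\omega+2q^2)}{r^2\omega'(1-2\omega)} .
\ee
As $\omega'$ and $\omega(r_a)$ have opposite signs, $\tilde R$ has the required behaviour at $r_a$. From (\ref{osc}),
\be
\dot s=\frac{q}{D^2}\left[q^2(1-4\omega)-\omega^2+2\omega(1-2\omega)(\gamma q+F)\right],
\ee
and substitution in (\ref{Ds}) gives
\begin{align}
\frac{D^2\Delta}{q^2}={}&\frac{D^2}{M}-2(1-2\omega)\gamma\omega q
+(2\omega-\omega^2+2\omega^3)\,q^2+(2\omega+\omega^2-2\omega^3)\,\omega^2\nonumber\\
&+2M(1-2\omega)(q^2-\omega+\omega^2).
\end{align}
By (\ref{point}), $D^2/M>2(1-\omega)^2D$. Also $\gamma\ge-1$ and $\omega q<0$ imply $2\gamma\omega q\le D$. The first two terms therefore exceed $(1-2\omega+2\omega^2)D$.

If $-1<\omega<0$, both cubic polynomials are at least $2\omega-\omega^2+2\omega^3$, and the last term is positive. The sum then exceeds
\be
(1+\omega^2+2\omega^3)D=(1+\omega)(1-\omega+2\omega^2)D>0 .
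\ee
If $0<\omega<\frac12$, both cubics are positive, and the last term is at least $-2M\omega(1-\omega)^2>-\omega D$. The sum then exceeds $(1-\omega)(1-2\omega)D>0$. Thus $\Delta>0$ in both cases.

\pr
After the node we take $s$ to be a function of $\omega$, so that the first two terms of (\ref{Ds}) equal $q^2(1/M-ds/d\omega)$. We end $J$ at the first point where $\omega s=1$. If this point lies inside the lap, then $bs=b/\omega>0$ there, and $\tilde R\to-\infty$ as required.

Suppose that $\omega$ increases along the lap to the value $d\in(0,1]$. We choose
\be
s=2+\frac{2(1-d)^2}{d^2}\,\omega .
\ee
Then $ds/d\omega<1/M$. This follows from (\ref{lap}) if $r_b$ is finite, and is trivial if $r_b=\infty$, when $d=1$. The last term of (\ref{Ds}) is positive because $s>1$. As $\omega\to d$, the product $\omega s$ tends to $2d+2(1-d)^2\ge\frac32$, so it reaches $1$ inside the lap.

Suppose instead that $\omega$ decreases along the lap to the value $-c\in(-1,0)$. Put $x=-\omega$ and $\mu=\frac12P(c)$, so that $\mu\le\min\{\frac12c^2,\frac14\}$. Eq.~(\ref{lap}) says that $M<\mu/(1+x)^2$. We choose
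\be
s=2-\frac{x(1+x)}{\mu},
\ee
for which $ds/d\omega=(1+2x)/\mu<1/M$. Moreover
\be
1-\omega s=(1+2x)\left(1-\frac{h(x)}{\mu}\right),\qquad h(x)=\frac{x^2(1+x)}{1+2x}.
\ee
The function $h$ is increasing, with $h(c)>\frac12c^2$ and $h(\frac35)=\frac{72}{275}>\frac14$. Hence $J$ ends inside the lap, at some $x<\frac35$. It remains to check the sign of the bracket in (\ref{Ds}) when $s<1$. Since $\mu>h(x)$ in the interior of $J$,
\be
2M(1-s)<\frac{2[x(1+x)-\mu]}{(1+x)^2}<\frac{2x}{1+2x}<\frac6{11}<\frac{16}{25}<1-x^2,
\ee
and the bracket is positive.

We have thus found $n$ disjoint intervals, each containing a zero of $u$. In view of (\ref{zeros}), this proves (II).

\pr
We turn to the upper bound, assuming $r_h\ge1$ and (\ref{light}). Here the trial curve must stay ahead of the solution. Let $r_e>r_*$ be defined by $\rho(r_e)-\rho(r_*)=\frac{20}{13}$. Since $\dot r\le r$, we have $r_e^2<22\,r_*^2$. Hence
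\be
v^2\le0.01,\qquad (1+\lambda)v^2r^2\le0.22\quad\mbox{for }r\le r_e .
\ee
The quantities $\kappa=\gamma+2\sqrt N=(N+Z)/\sqrt N$ and $\chi=\dot\phi/\phi$ satisfy, by (\ref{matter}), (\ref{einstein}) and (\ref{komar}),
\be
\dot\kappa=1-\kappa^2+2N\omega'^2-\tfrac12g\phi^2-4r^2V,\qquad
\dot\chi=\tfrac12g-\Lambda-\kappa\chi-\chi^2 .
\label{kc}
\ee
At the horizon $\kappa\to+\infty$ and $\chi\to0$. For $r\le r_e$ we have $\dot\kappa\ge0.977-\kappa^2$, so $\kappa>0.98$. It follows that $\dot\chi<0$ at $\chi=1.01$, and that $\dot\chi>0$ at $\chi=-\frac12$. Thus
\be
\xi_0=\chi+\tfrac12\quad\mbox{satisfies}\quad0<\xi_0<1.51\quad\mbox{for }r\le r_e .
\ee

We also need a lower bound on the amplitude of $\omega$ for $r\le r_*$. There $E=r^2V-\frac12\chi^2\phi^2\ge-0.511\,v^2$. Also, since $P(\frac12)=\frac7{32}$,
\be
Y(r)\ge Y(r_*)\ge\frac{7}{32r_*^2}-\frac{v^2}{16}-\frac{v^2}{400}.
\ee
Because $(q^2+P)/r^2=Y+E+\frac14g\phi^2$, we conclude from (\ref{light}) that
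\be
\omega^2+q^2>\frac{r^2}{5r_*^2}\qquad(r\le r_*).
\label{amp}
\ee
Let $I$ be the set of $r\le r_*$ at which $\omega^2\le r^2/(10r_*^2)$. On $I$ we have $q^2>r^2/(10r_*^2)\ge\omega^2$, so $I$ contains neither $r_h$ nor $r_*$. The derivative of $\omega/r$ with respect to $\rho$ is $(q-\sqrt N\omega)/r$, which on $I$ has the sign of $q$. Hence $I$ consists of one interval around each node, entered with $\omega q<0$ and left with $\omega q>0$.

\pr
Now set $\xi=\sigma\xi_0$, where $\sigma=1$ for $r\le r_*$, $\dot\sigma=-\frac{13}{20}$ on $[r_*,r_e]$, and $\sigma=0$ for $r\ge r_e$. We choose
\be
(\tilde u,\zeta)=\left(\omega,\;q-\frac{M\xi}{\omega}\right)\ \mbox{ off }I,\qquad
(\tilde u,\zeta)=\left(\omega+\frac{M\xi}{q},\;q\right)\ \mbox{ on }I .
\label{upper}
\ee
Using (\ref{osc}) and $\dot M=2(\sqrt N+\chi)M$ in (\ref{Delta}), we obtain respectively
\be
\frac\Delta M=\frac{M\xi^2}{\omega^2}-\Pi,\qquad
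\frac\Delta M=(1-\omega^2-2M)\frac{M\xi^2}{q^2}-\frac{4M\xi}{q}-\Pi,
\label{Dup}
\ee
where
\be
\Pi=2\omega+\dot\xi+(\kappa+2\chi)\xi-\xi^2 .
\ee
For $\xi=\xi_0$, the Higgs equation in the form (\ref{kc}) reduces $\Pi$ to
\be
\Pi_0=\tfrac12(1+\omega)^2+\tfrac12\kappa-\tfrac14-\Lambda .
\ee

We verify that $\Delta<0$ everywhere. For $r\le r_*$ we have $\Pi_0>0.23$. Since $M\le v^2r^2/8$, we also have $M/\omega^2\le\frac1{80}$ off $I$, while $M/q^2\le\frac1{80}$ and $M/|q|\le\frac1{250}$ on $I$. The terms other than $\Pi$ in (\ref{Dup}) therefore add up to less than $0.06$. On $[r_*,r_e]$ we have $\omega\ge\frac12$, so $\Pi_0>1.365-\Lambda$, and
\be
\Pi\ge2\omega(1-\sigma)+\sigma\Pi_0-\tfrac{13}{20}\xi_0>\sigma(0.365-\Lambda),\qquad
\frac{M\xi^2}{\omega^2}\le1.15\,\sigma v^2r^2 .
\ee
This suffices, because $\Lambda+1.15\,v^2r^2\le0.253$. Beyond $r_e$, finally, $\Delta=-2M\omega<0$.

Let $\vartheta_0$ be the angle of $(\omega,b)$. It passes upwards through a multiple of $\pi$ exactly $n$ times. Normalise $u(r_h)=\omega(r_h)$ and $\vartheta(r_h)=\vartheta_0(r_h)$. Both vectors in (\ref{upper}) satisfy $q\tilde u-\omega\zeta=M\xi$. We may therefore take $\vartheta_0<\tilde\vartheta<\vartheta_0+\pi$ for $r_h<r<r_e$, and $\tilde\vartheta=\vartheta_0$ for $r\ge r_e$. The sine of the angle from the first vector to the second is a positive multiple of $-M^2\xi^2/(\omega q)$. Consequently $\tilde\vartheta$ jumps upwards both on entering and on leaving $I$.

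Near the horizon $\tilde z/\tilde u=b/\omega-wM\xi/\omega^2$ is negative and of exact order $(r-r_h)^{1/2}$, whereas $z/u=O(r-r_h)$. So $\vartheta<\tilde\vartheta$ initially. This order is preserved by the evolution, since $\Delta<0$, and also by the jumps. Hence $\vartheta\le\vartheta_0$ for $r\ge r_e$, and $u$ has at most $n$ zeros. Together with (II), this establishes (III).

\pr
We have shown that every node of the gauge function carries an instability of the EYMH black hole. The first condition in (\ref{cond}) involves neither $\lambda$ nor $v$. It covers all horizons above the Planck scale set by the gauge coupling, including the value $r_h=1$ used in the numerical work of refs.~\cite{greene,mw}. Condition (\ref{light}) is eventually met along any family which approaches an EYM black hole as $v\to0$, with $r_h\ge1$ and with $\lambda$ and $r_*$ bounded. Branches approaching the EYM solutions are found numerically \cite{greene}. On them the lower bound is attained, and the count proposed in ref.~\cite{mw} is confirmed without its assumptions.

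The same proof applies to the non-Abelian Proca black holes of ref.~\cite{greene}. There $\phi\equiv v$, $V=0$, and $\Lambda$ is replaced in (\ref{matter}) and (\ref{Q}) by the Lagrange multiplier $\frac12g$. Eqs.~(\ref{Gp})--(\ref{komar}) remain true with $E\equiv0$, and (\ref{komar}) shows that the lapse increases. Hence $\cN\ge n$ for these black holes at every horizon radius.

Two questions are left open. For $\lambda>0$ and horizons so small that (\ref{cond}) fails, the lapse need not be monotonic, and without that property we have proved only (I). Secondly, (III) does not cover the branches whose hair extends to distances of order $1/v$. Equality in (\ref{main}) should not be expected there for every Higgs mass. Numerically, the flat-space sphaleron acquires extra negative modes when the Higgs boson is heavy \cite{heavy}, and so do small one-node Proca black holes \cite{proca}. By (\ref{zeros}), each such transition is marked by a new zero of the single function $u$. It would be interesting to find the largest $\lambda$ for which $\cN=n$ holds on all branches.

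\end{document}
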